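\documentclass{article}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{{\bf Proof.}}{\hfill$\square$\vskip 2ex}

\newcommand{\R}{\mathbb{R}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}

\title{An elementary approach to collisions of dissipative multipeakons of the Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
By a theorem of Kry\'nski, a dissipative $n$-peakon solution of the Camassa-Holm equation continues past a collision as an $(n-1)$-peakon with the same momentum. We derive this in about a page from the bound on the energy, without integrability or any analysis of the blow-up. Simultaneous collisions are included. Like the original argument, ours ends with an appeal to the uniqueness of dissipative solutions. We also give a short proof of this uniqueness for multipeakon data, so that the result no longer depends on the general theory.
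\end{abstract}

\section{Introduction}
We study the Camassa-Holm equation \cite{CH} for $t\geq0$ and $x\in\R$, written as
\begin{equation}\label{eqCH}
u_t+uu_x+P_x=0,\qquad P=\tfrac12\,G*\left(u^2+\tfrac12u_x^2\right),\qquad G(x)=e^{-|x|}.
\end{equation}
Since $G-G''=2\delta$, applying $1-\partial_x^2$ gives the familiar form $u_t-u_{xxt}+3uu_x-2u_xu_{xx}-uu_{xxx}=0$. By an $n$-peakon we mean a function
\begin{equation}\label{peakon}
\sum_{i=1}^np_iG(x-q_i),\qquad q_1>\cdots>q_n,\quad p_i\in\R.
\end{equation}
It is an $n$-peakon solution if the positions $q$ and the amplitudes $p$ evolve according to
\begin{equation}\label{hameq}
\dot q_i=\frac{\partial H}{\partial p_i},\qquad \dot p_i=-\frac{\partial H}{\partial q_i},\qquad H=\frac12\sum_{i,j=1}^np_ip_jG(q_i-q_j).
\end{equation}
The energy $H$ and the momentum $H_0=p_1+\cdots+p_n$ are constant along this flow, the latter because $H$ is invariant under translations. A collision occurs at a finite time $t^*$ if $q_k-q_{k+1}\to0$ as $t\uparrow t^*$ for some $k$. The amplitudes may blow up at $t^*$, and the question is what the solution looks like afterwards.

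\paragraph{Dissipative weak solutions.} Let $\langle\cdot,\cdot\rangle$ and $\norm{\cdot}$ be the scalar product and the norm of $H^1(\R)$, so that $\norm{f}^2=\int(f^2+f_x^2)\,dx$. A weak solution is a continuous function on $[0,\infty)\times\R$ that belongs to $L^\infty([0,\infty),H^1(\R))$ and satisfies \eqref{eqCH} in the sense of distributions. Following \cite{BC,J,K}, we call it dissipative if, for every $t>0$,
\begin{align}
&u_x(t,\cdot)\leq\const\,(1+1/t)\quad\text{almost everywhere},\label{dis1}\\
&\norm{u(t)}\leq\norm{u(0)}.\label{dis2}
\end{align}
Jamr\'oz \cite{J} showed that every $u_0\in H^1(\R)$ is the initial value of exactly one dissipative weak solution.

\paragraph{Overview.} Our subject is the main theorem of Kry\'nski \cite{K}: after a collision a dissipative $n$-peakon turns into an $(n-1)$-peakon, and $H_0$ does not change. The proof in \cite{K} finds the limit of $p_k+p_{k+1}$ by means of a bi-Hamiltonian structure, its polynomial first integrals and the continuity of roots of polynomials. It then restarts \eqref{hameq} and invokes \cite{J}. Earlier, Holden and Raynaud \cite{HR} had constructed dissipative multipeakons from a Lagrangian reformulation of the equation. The limit of $p_k+p_{k+1}$ can also be obtained from the inverse spectral formulae of \cite{BSS}, or from the Lagrangian description of conservative solutions \cite[Lemma 2.3]{EK}. Bressan and Fonte \cite[Sections 1 and 2]{BF} state the merging rule in the periodic case, with the existence of the limit asserted as a consequence of \eqref{hameq}.

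We pass to the limit in the function $u$ instead of its parameters. Section 2 recalls two standard facts about multipeakons. Section 3 contains the proof of the theorem (Theorem \ref{thm_main}). The derivative $u_t$ is bounded in $L^2$, so $u(t)$ has a limit at $t^*$. The linear equation $u_{xx}=u$ survives in the limit, which is therefore a multipeakon, and a cut-off function reads off its amplitudes. Condition \eqref{dis1} follows from the Riccati equation for $u_x$. Both the $L^2$ bound and the Riccati equation are well known \cite{BC,BF,CE}; the point is that they suffice. In particular, we need neither the rate of the blow-up nor the fact that peakons collide only in pairs.

A reader who accepts \cite{J}, as \cite{K} does, may stop after Section 3. Section 4 removes this last external input. The known uniqueness proofs for general data \cite{J,G} identify a given solution with the one produced by a Lagrangian construction, and a direct proof for the antisymmetric peakon-antipeakon pair is given in \cite{CCM}. We treat all multipeakon data by projecting $u$ orthogonally onto peakons that travel along characteristics. For one peak, the resulting splitting of the energy is the one used by Constantin and Strauss \cite{CS} to prove orbital stability; see \cite{EM} for trains of peakons. The use of positions and heights of the peaks as variables is taken from \cite{HR}, and Lemma \ref{lemma_char} is due to Dafermos \cite{D}. We have not found the identity of Lemma \ref{lemma_proj}, or this use of it, in the literature.

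\section{Multipeakons and their energy}
For $f\in H^1(\R)$ and $y\in\R$ we have
\begin{equation}\label{kernel}
\langle f,G(\cdot-y)\rangle=2f(y),\qquad \norm{f}_{L^\infty}^2\leq\norm{f}_{L^2}\norm{f_x}_{L^2}\leq\tfrac12\norm{f}^2.
\end{equation}
Hence an $n$-peakon $w$ satisfies $\norm{w}^2=4H$ and $w(q_i)=\partial H/\partial p_i$, and the matrix $h=(G(q_i-q_j))$ is positive definite. We also note that $0\leq P\leq\frac12\norm{u}^2$, $|P_x|\leq P$ and, by Young's inequality, $\norm{P}_{L^2}\leq\frac12\norm{u}^2$.

\begin{proposition}\label{prop1}
A function $w\in H^1(\R)$ has the form \eqref{peakon} if and only if $w_{xx}=w$ outside $\{q_1,\ldots,q_n\}$. In that case
\begin{equation}\label{jumps}
w-w_{xx}=2\sum_ip_i\delta_{q_i},\qquad (w^2-w_x^2)_x=4\sum_i\frac{\partial H}{\partial q_i}\,\delta_{q_i}.
\end{equation}
\end{proposition}
\begin{proof}
If $w_{xx}=w$ outside the points $q_i$, then $w$ is continuous and piecewise smooth, so $w-w_{xx}$ is a combination of the $\delta_{q_i}$. As $1-\partial_x^2$ is injective on $L^2$, this is equivalent to \eqref{peakon}. The function $w^2-w_x^2$ is constant between the peaks. The left and right derivatives of $w$ at $q_i$ are $\sigma_i+p_i$ and $\sigma_i-p_i$, where $\sigma_i=\sum_{j\neq i}p_jG'(q_i-q_j)$. So the jump of $w^2-w_x^2$ at $q_i$ is $4p_i\sigma_i=4\,\partial H/\partial q_i$.
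\end{proof}

\begin{proposition}\label{prop2}
Let $u(t)$ be an $n$-peakon with locally Lipschitz parameters such that $\dot q_i=u(t,q_i)$. Then $u$ satisfies \eqref{eqCH} if and only if $(q,p)$ satisfies \eqref{hameq}.
\end{proposition}
\begin{proof}
Put $m=u-u_{xx}$. By \eqref{jumps} and the assumption on $\dot q_i$,
$$
(1-\partial_x^2)(u_t+uu_x+P_x)=m_t+(um)_x+\tfrac12(u^2-u_x^2)_x=2\sum_i\Big(\dot p_i+\frac{\partial H}{\partial q_i}\Big)\delta_{q_i},
$$
and $1-\partial_x^2$ is injective on $L^2$.
\end{proof}

A characteristic of $u$ is a solution of $\dot x=u(t,x)$. Thus the peaks of an $n$-peakon solution move along characteristics.

\section{Dissipative prolongation of $n$-peakons}
Let $u$ be an $n$-peakon solution on its maximal interval $[0,t^*)$, and let $M$ be the constant value of $\norm{u(t)}$. By \eqref{kernel}, $u^2\leq M^2/2$, and so the velocities $\dot q_i$ are bounded. If $t^*<\infty$, the limits $q_i^*=\lim_{t\uparrow t^*}q_i(t)$ therefore exist. Two of them coincide, since otherwise $p=h^{-1}\dot q$ would stay bounded and the solution of \eqref{hameq} would extend. We denote the distinct limits by
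$$
y_1>\cdots>y_l,\qquad l\leq n-1.
$$

\begin{lemma}\label{lemma_limit}
If $t^*<\infty$, then the finite limits
$$
\bar p_k=\lim_{t\uparrow t^*}\sum_{i\,:\,q_i^*=y_k}p_i(t),\qquad k=1,\ldots,l,
$$
exist, and $u(t)$ converges uniformly to $u^*=\sum_k\bar p_kG(\cdot-y_k)$. Moreover, $\norm{u^*}\leq M$.
\end{lemma}
\begin{proof}
Equation \eqref{eqCH} gives
$$
\norm{u_t}_{L^2}\leq\norm{u}_{L^\infty}\norm{u_x}_{L^2}+\norm{P}_{L^2}\leq2M^2,
$$
so $u(t)$ has a limit $u^*$ in $L^2$ as $t\uparrow t^*$. Since $\norm{u(t)}=M$, the convergence is weak in $H^1$, it is uniform by \eqref{kernel}, and $\norm{u^*}\leq M$. The equation $u_{xx}=u$ passes to the limit outside $\{y_1,\ldots,y_l\}$. By Proposition \ref{prop1}, $u^*=\sum_k\bar p_kG(\cdot-y_k)$ for some real numbers $\bar p_k$. Take $\varphi\in C_c^\infty(\R)$ equal to $1$ near $y_k$ and to $0$ near the other points $y_j$. For $t$ close to $t^*$,
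$$
2\sum_{i\,:\,q_i^*=y_k}p_i(t)=\langle u(t),\varphi\rangle\longrightarrow\langle u^*,\varphi\rangle=2\bar p_k.
$$
\end{proof}

\begin{lemma}\label{lemma_slope}
Whether or not $t^*$ is finite, $u_x\leq\max\{M,\norm{u_x(0)}_{L^\infty}\}$ on $[0,t^*)\times\R$ away from the peaks.
\end{lemma}
\begin{proof}
Away from the peaks $u$ is smooth. Differentiating \eqref{eqCH} there and using $P-P_{xx}=u^2+\frac12u_x^2$, we find that $v=u_x$ satisfies
$$
v_t+uv_x=u^2-P-\tfrac12v^2\leq\tfrac12(M^2-v^2).
$$
On compact subintervals of $[0,t^*)$ the function $u$ is Lipschitz in $x$, so distinct characteristics do not meet. Hence any point off the peaks is joined to the line $t=0$ by a characteristic that avoids the peaks. Along it $v$ decreases whenever $v>M$.
\end{proof}

\begin{theorem}\label{thm_main}
Let $u$ be a dissipative weak solution whose initial value is an $n$-peakon with collision time $t^*<\infty$. Then $u$ is the $n$-peakon solution on $[0,t^*)$. From $t^*$ until the next collision, if there is one, $u$ is the $l$-peakon solution that starts from the positions $y_k$ and the amplitudes $\bar p_k$. The same rule applies at every later collision. The momentum $H_0$ is constant on $[0,\infty)$, and the energy $H$ does not increase.

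In particular, if only $q_k$ and $q_{k+1}$ collide at $t^*$, then $u$ becomes the $(n-1)$-peakon whose amplitudes at $t^*$ are the limits of $p_1,\ldots,p_{k-1},\,p_k+p_{k+1},\,p_{k+2},\ldots,p_n$.
\end{theorem}
\begin{proof}
Solve \eqref{hameq} up to $t^*$, restart it from the $l$-peakon $u^*$ of Lemma \ref{lemma_limit}, and repeat. Each restart lowers the number of peaks, so after at most $n-1$ restarts we have a function $\tilde u$ on $[0,\infty)\times\R$. By Lemma \ref{lemma_limit} it is continuous, its $H^1$ norm does not increase, and its momentum is constant, because $\sum_k\bar p_k=\lim_{t\uparrow t^*}\sum_ip_i(t)$.

The function $\tilde u$ satisfies \eqref{eqCH} between the collision times. When we integrate against a test function, the boundary terms at these times cancel by continuity, so $\tilde u$ is a weak solution. Lemma \ref{lemma_slope}, applied on each of the finitely many time intervals, bounds $\tilde u_x$ from above by a constant. Thus $\tilde u$ is dissipative, and $u=\tilde u$ by uniqueness (\cite{J}, or Theorem \ref{thm_unique} below).
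\end{proof}

As in \cite{K}, amplitudes are allowed to vanish; this is necessary, because an antisymmetric peakon-antipeakon pair leaves $u^*=0$. With this convention an $l$-peakon with $l<n-1$ is also an $(n-1)$-peakon. So the theorem holds in the wording of \cite{K} even when several collisions happen at once.

\section{Uniqueness of the prolongation}
In this section $u$ is an arbitrary dissipative weak solution, $E(t)=\norm{u(t)}^2$ and $M=\norm{u(0)}$. Since $u$ is continuous and bounded, Peano's theorem provides characteristics through every point, both forwards and backwards in time.

\begin{lemma}[Dafermos \cite{D}]\label{lemma_char}
Along any characteristic $q$, the function $u(t,q(t))$ is Lipschitz, with derivative $-P_x(t,q(t))$ almost everywhere.
\end{lemma}
\begin{proof}
By \eqref{eqCH}, both $u_t$ and $u_x$ are locally square integrable, so we may integrate the equation by parts over the strip $t_1<t<t_2$, $q(t)<x<q(t)+\varepsilon$. This gives
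$$
\left[\frac1\varepsilon\int_q^{q+\varepsilon}u\,dx\right]_{t_1}^{t_2}=-\int_{t_1}^{t_2}\left(\frac{(u(t,q+\varepsilon)-u(t,q))^2}{2\varepsilon}+\frac1\varepsilon\int_q^{q+\varepsilon}P_x\,dx\right)dt.
$$
The first term on the right is at most $\frac12\int_q^{q+\varepsilon}u_x^2\,dx$, which is bounded and tends to $0$ with $\varepsilon$. The function $P_x$ is bounded, and continuous in $x$. Let $\varepsilon\to0$ and use dominated convergence.
\end{proof}

Suppose that $q_1(t)>\cdots>q_n(t)$ are characteristics on some time interval. Let $w(t)=\sum_ip_i(t)G(\cdot-q_i(t))$ be the orthogonal projection in $H^1$ of $u(t)$ onto the span of the functions $G(\cdot-q_i(t))$, and put $r=u-w$. By \eqref{kernel},
$$
r(t,q_i(t))=0,\qquad E=\norm{w}^2+\norm{r}^2.
$$

\begin{lemma}\label{lemma_proj}
The amplitudes $p_i$ are locally Lipschitz and, for almost every $t$,
$$
\frac{d}{dt}\norm{w}^2=\int_\R w_x\,(2r^2+r_x^2)\,dx.
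$$
\end{lemma}
\begin{proof}
Let $U_i=u(t,q_i)$. Then $p=h^{-1}U$, which is locally Lipschitz by Lemma \ref{lemma_char}. Differentiating $\norm{w}^2=2\,U\cdot h^{-1}U$ we get
$$
\frac{d}{dt}\norm{w}^2=4\,p\cdot\dot U-2\,p\cdot\dot hp=-4\sum_ip_iP_x(t,q_i)-4\sum_i\frac{\partial H}{\partial q_i}\,U_i.
$$
Since $G'$ is odd, the definition of $P$ gives
$$
-4\sum_ip_iP_x(t,q_i)=\int w_x(2u^2+u_x^2)\,dx.
$$
The function $f=w+2r$ takes the value $U_i$ at $q_i$. By \eqref{jumps} and an integration by parts,
$$
-4\sum_i\frac{\partial H}{\partial q_i}\,U_i=\int(w^2-w_x^2)f_x\,dx=-\int w_x(2wf+w_xf_x)\,dx.
$$
Add the two formulae, and note that $u^2-wf=r^2$ and $u_x^2-w_xf_x=r_x^2$.
\end{proof}

Condition \eqref{dis2} compares $E(t)$ only with $E(0)$. To get past a collision we need to compare it with $E(t^*)$, and this is where \eqref{dis1} enters.

\begin{lemma}\label{lemma_energy}
The function $E$ does not increase.
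\end{lemma}
\begin{proof}
In view of \eqref{dis2} it suffices to compare $E(t)$ with $E(s)$ for $0<s<t$. By \eqref{dis1} there is $C\geq0$ such that $u_x\leq C$ on $[s,\infty)\times\R$. There, any two characteristics satisfy $\frac{d}{d\tau}(q-\tilde q)^2\leq2C(q-\tilde q)^2$. So if they are distinct at time $t$, they are distinct on $[s,t]$. Choose finitely many points at time $t$, follow characteristics from them back to time $s$, and form the projection $w$. By \eqref{kernel}, $|w|\leq M$.

We claim that $w_x\leq C+M$. On the two unbounded intervals $|w_x|=|w|$. Between neighbouring peaks $w_x$ and $u_x$ have the same integral, so $w_x\leq C$ somewhere. If $w_x$ also exceeds $C$ in this interval, then it takes the value $C$. As $w_x^2-w^2$ is constant there, we then have $w_x^2\leq C^2+M^2$ on the whole interval. The claim follows.

Put $K=2(C+M)$. Lemma \ref{lemma_proj} gives $\frac{d}{d\tau}\norm{w}^2\leq K\norm{r}^2=K(E-\norm{w}^2)$, and hence
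$$
e^{Kt}\norm{w(t)}^2\leq e^{Ks}E(s)+K\int_s^te^{K\tau}E(\tau)\,d\tau.
$$
The right-hand side does not depend on the chosen points. By \eqref{kernel}, no nonzero function is orthogonal to all the translates of $G$, so they span a dense subspace of $H^1$. Taking the supremum over the points, we may therefore replace $\norm{w(t)}^2$ by $E(t)$. The resulting inequality holds for all $t>s$ with the same $K$, and Gronwall's lemma yields $e^{Kt}E(t)\leq e^{Ks}E(s)\,e^{K(t-s)}$. That is, $E(t)\leq E(s)$.
\end{proof}

\begin{theorem}\label{thm_unique}
A dissipative weak solution whose initial value is a multipeakon is unique.
\end{theorem}
\begin{proof}
Suppose that $u(s)$ is a multipeakon for some $s\geq0$, and issue a characteristic from each of its peaks. On a short interval $[s,s+\varepsilon]$ these curves stay apart, and the projection $w$ satisfies $|w_x|\leq L$ for some constant $L$. Since $r(s)=0$, Lemmas \ref{lemma_energy} and \ref{lemma_proj} give
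$$
\norm{r(t)}^2=E(t)-\norm{w(t)}^2\leq\norm{w(s)}^2-\norm{w(t)}^2\leq2L\int_s^t\norm{r(\tau)}^2\,d\tau.
$$
By Gronwall's lemma $u=w$ on $[s,s+\varepsilon]$. By Proposition \ref{prop2} the parameters of $w$ solve \eqref{hameq}, so they are determined by their values at time $s$.

Now let $\tilde u$ be the dissipative solution with the same initial value that was built, without any use of uniqueness, in the proof of Theorem \ref{thm_main}. (If there is no collision, no restart is needed.) It is a multipeakon at every time. The set of $s\geq0$ such that $u=\tilde u$ on $[0,s]\times\R$ is an interval that contains $0$ and is closed by continuity. The preceding paragraph, applied to both solutions, shows that it has no largest element. Hence $u=\tilde u$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BSS} R. Beals, D. H. Sattinger, J. Szmigielski, \emph{Multipeakons and the classical moment problem}, Adv. Math. 154 (2000), 229--257.
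\bibitem{BC} A. Bressan, A. Constantin, \emph{Global dissipative solutions of the Camassa-Holm equation}, Anal. Appl. 5 (2007), 1--27.
\bibitem{BF} A. Bressan, M. Fonte, \emph{An optimal transportation metric for solutions of the Camassa-Holm equation}, Methods Appl. Anal. 12 (2005), arXiv:math/0504450.
\bibitem{CCM} H. Cai, G. Chen, H. Mei, \emph{Uniqueness of dissipative solution for Camassa-Holm equation with peakon-antipeakon initial data}, arXiv:2008.06946.
\bibitem{CH} R. Camassa, D. D. Holm, \emph{An integrable shallow water equation with peaked solitons}, Phys. Rev. Lett. 71 (1993), 1661--1664.
\bibitem{CE} A. Constantin, J. Escher, \emph{Wave breaking for nonlinear nonlocal shallow water equations}, Acta Math. 181 (1998), 229--243.
\bibitem{CS} A. Constantin, W. Strauss, \emph{Stability of peakons}, Comm. Pure Appl. Math. 53 (2000), 603--610.
\bibitem{D} C. M. Dafermos, \emph{Generalized characteristics and the Hunter-Saxton equation}, J. Hyperbolic Differ. Equ. 8 (2011), 159--168.
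\bibitem{EK} J. Eckhardt, A. Kostenko, \emph{An isospectral problem for global conservative multi-peakon solutions of the Camassa-Holm equation}, Comm. Math. Phys. 329 (2014), 893--918.
\bibitem{EM} K. El Dika, L. Molinet, \emph{Stability of multipeakons}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 1517--1532.
\bibitem{G} K. Grunert, \emph{Uniqueness of dissipative solutions for the Camassa-Holm equation}, J. Differential Equations 412 (2024), 474--528.
\bibitem{HR} H. Holden, X. Raynaud, \emph{Global dissipative multipeakon solutions of the Camassa-Holm equation}, Comm. Partial Differential Equations 33 (2008), 2040--2063.
\bibitem{J} G. Jamr\'oz, \emph{On uniqueness of dissipative solutions of the Camassa-Holm equation}, arXiv:1611.00333.
\bibitem{K} W. Kry\'nski, \emph{Dissipative prolongations of the multipeakon solutions to the Camassa-Holm equation}, arXiv:1709.00258.
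\end{thebibliography}

\end{document}
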